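\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=3.0cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[linktocpage]{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem0}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hv}{\mathbb{H}_v}
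\newcommand{\Hh}{\mathbb{H}_h}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cl}{Cl}

\title[Cyclic coverings of reducible normal fake quadrics]
{Cyclic coverings of reducible normal fake quadrics via the K\"unneth formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artal, Cogolludo and Mart\'in-Morales proved that the first cohomology of a cyclic cover of a
rational surface $(G\times\PP^1)/(\ZZ/\kappa)$, with its monodromy and its Hodge structure, is the
direct sum of the first cohomology of two specific cyclic covers of~$\PP^1$. We give a short proof.
The two curves are the Stein factorizations of the two fibrations of the cover, and the splitting is
the invariant part of the K\"unneth formula on $G\times\PP^1$. The normal crossing hypothesis on the
branch divisor turns out to be unnecessary.
\end{abstract}

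\maketitle
\tableofcontents

\section*{Introduction}

This note concerns the first cohomology of cyclic branched covers of normal projective surfaces, and
the action of the monodromy on it.

For covers of the projective plane the problem goes back to Zariski~\cite{Zariski}, and
Libgober~\cite{Libgober} related it to the Alexander polynomial of the branch curve. For a smooth
base and a normal crossing branch divisor, Esnault and Viehweg~\cite{EV} reduced it to the cohomology
of finitely many line bundles. Artal, Cogolludo and Mart\'in-Morales extended this reduction to
surfaces with abelian quotient singularities~\cite{ACM-quot}. Their study of L\^e--Yomdin
singularities led them to the following surfaces, which they treated in~\cite{ACM} after the toric
case~\cite{ACM-toric}.

Let $\tau:G\to\PP^1$ be a connected cyclic cover of degree~$\kappa$, and let $S$ be the quotient of
$G\times\PP^1$ by the diagonal action of $\ZZ/\kappa$, which rotates the second factor. The two
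projections induce two fibrations $x$ and $t$ on~$S$:
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
G\ar[d,"\tau"']&G\times\PP^1\ar[l,"p_1"']\ar[r,"p_2"]\ar[d,"\rho"]&\PP^1\ar[d,"z\mapsto z^\kappa"]\\
\PP^1&S\ar[l,"x"']\ar[r,"t"]&\PP^1.
\end{tikzcd}
\end{equation}
Components of fibers of $x$ are called \emph{vertical}, and components of fibers of $t$ are called
\emph{horizontal}. The reduced fiber $E$ of $t$ over $\infty$ is a rational horizontal curve.

A cyclic cover $\pi:S_d\to S$ is given by a triple $(d,D,H)$, where $D$ is a Weil divisor and $H$ is
a divisor class with $D\sim dH$. Let $d^v$ (resp.~$d^h$) be the greatest common divisor of $d$ and of
the multiplicities in $D$ of the non-vertical (resp.~non-horizontal) curves. We prove the following
statement (Theorem~\ref{thm:main}).

\begin{theorem0}\label{thm:intro}
For every cyclic cover $S_d$ of $S$ there is an isomorphism
\[
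H^1(S_d,\cO_{S_d})\cong\Hh\oplus\Hv,\qquad \Hh=H^1(B_t,\cO_{B_t}),\quad \Hv=H^1(B_x,\cO_{B_x}),
\]
where $B_x$ and $B_t$ are the curves in the Stein factorizations of $x\circ\pi$ and $t\circ\pi$.
Both are cyclic covers of~$\PP^1$:
\begin{itemize}
\item $B_x$ is the restriction to $E$ of the intermediate cover of degree~$d^v$;
\item $B_t$ is the greatest common vertical cover of the intermediate cover of degree~$d^h$.
\end{itemize}
The isomorphism is given by pull-back, and it is compatible with the monodromy and with the Hodge
structures.
\end{theorem0}

The greatest common vertical cover is recalled in Definition~\ref{def:gcvc}. When $D$ has
$\QQ$-normal crossings, the splitting in terms of the two listed covers is the main theorem
of~\cite{ACM} (Theorems~1 and~4.12 there; numbers refer to the arXiv version). That proof, the only
one we know of, computes the cohomology of Weil divisors on $S$ by means of weighted blow-ups, Serre
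duality and the Riemann--Roch formula with its local correction terms. It then matches the dimensions,
case by case, with those for covers of~$\PP^1$.

Here no dimension is computed. Every line bundle on $G\times\PP^1$ is an exterior tensor product, so
its $H^1$ is the sum of two pieces, one from each projection. This persists after taking invariants,
and applied to the eigensheaves of $\pi$ it gives the splitting. What remains is to recognize the two
curves, which is a question about $n$-th powers in the function field of~$S$.

The tools are classical. The eigensheaves are those of~\cite{EV}. Taking invariants in the K\"unneth
formula is the usual way to study a quotient of a product of curves; see \cite{Serrano,BP} and, for
line bundles, \cite{GS}. For the role of pencils in the irregularity of cyclic covers
see~\cite{ACL}. The surfaces, the greatest common vertical cover and the normalization on which its
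definition rests (Lemma~\ref{lem:primitive}) come from~\cite{ACM}, but no result of that paper is
assumed.

Section~\ref{sec:covers} fixes the language of cyclic covers, and section~\ref{sec:surfaces}
describes the surface~$S$. Section~\ref{sec:kunneth} contains the K\"unneth argument. In
section~\ref{sec:main} the two curves are identified and the theorem is proved. An example is worked
out in section~\ref{sec:example}.

\numberwithin{equation}{section}

\section{Cyclic covers}\label{sec:covers}

We work over $\CC$ and write $\zeta_n:=\exp(2\pi\sqrt{-1}/n)$. Covers are normal, but they need not
be connected.

\subsection{The cover defined by a rational function}\label{sec:kummer}\mbox{}

Let $V$ be a connected normal projective variety with function field $K$, and let $\phi\in K^*$. The
\emph{cyclic cover $w^d=\phi$} is the normalization $\pi:V_d\to V$ of $V$ in the algebra
$K[w]:=K\oplus Kw\oplus\dots\oplus Kw^{d-1}$, where $w^d=\phi$. Its \emph{monodromy} $\sigma$ is given
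by $\sigma^*w=\zeta_dw$. Isomorphisms of covers are required to commute with the monodromy, so two
functions define isomorphic covers if and only if their quotient lies in $K^{*d}$, the group of
$d$-th powers. The cover associated with $(d,D,H)$ is obtained by taking $\dv\phi=D-dH$. For
$n\mid d$, the \emph{intermediate cover} $V_n$ is $w^n=\phi$.

For $\psi\in K$, the function $\psi w^l$ is regular over an open subset of $V$ exactly when its
$d$-th power $\psi^d\phi^l$ is. Hence the decomposition into eigensheaves is
\begin{equation}\label{eq:eigen}
\pi_*\cO_{V_d}=\bigoplus_{l=0}^{d-1}\cO_V(L^{(l)})\,w^l,\qquad
L^{(l)}:=\left\lfloor\frac{l}{d}\dv\phi\right\rfloor .
\end{equation}
For instance, if $V=\PP^1$ and $\phi$ has orders $k_1,\dots,k_s$ at its zeros and poles, then the
$\zeta_d^l$-eigenspace of $H^1(V_d,\cO_{V_d})$ has dimension
\begin{equation}\label{eq:P1}
\max\Bigl(0,\,-1+\sum_{j=1}^s\Bigl\{\frac{lk_j}{d}\Bigr\}\Bigr).
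\end{equation}

Let $V$ be a surface and let $A\subset V$ be an irreducible curve with $n\mid\ord_A\phi$. After
multiplying $\phi$ by an $n$-th power we may assume $\ord_A\phi=0$. This defines a function $\phi|_A$
up to $n$-th powers. The \emph{restriction} of $V_n$ to $A$, that is, the normalized preimage of~$A$,
is the cover $w^n=\phi|_A$.

\subsection{Stein factorization}\mbox{}

Let $f:V\to\PP^1$ be a surjective morphism, seen also as an element of $K$, and assume that $\CC(f)$
is algebraically closed in~$K$. Let
\[
V_d\xrightarrow{\ q_f\ }B_f\longrightarrow\PP^1
\]
be the Stein factorization of $f\circ\pi$. Thus $(q_f)_*\cO_{V_d}=\cO_{B_f}$, and the smooth curve
$B_f$ is the normalization of $\PP^1$ in the algebra $R\subset K[w]$ of elements algebraic
over~$\CC(f)$. The monodromy acts on~$B_f$, and $q_f$ is equivariant.

\begin{lemma}\label{lem:stein}
Let $n$ be the largest divisor of $d$ such that $\phi\in\CC(f)^*K^{*n}$, and write $\phi=a\psi^n$ with
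$a\in\CC(f)^*$ and $\psi\in K^*$. Then $B_f$, with the action of $\sigma$, is the cyclic cover $u^n=a$
of~$\PP^1$.
\end{lemma}

\begin{proof}
Since $R$ is stable under $\sigma$, it is spanned by eigenvectors $\chi w^l$ with $\chi\in K^*$, and
these are units of~$R$. So the exponents $l$ that occur form a subgroup of $\ZZ/d$, of order $m$ say,
and each of their eigenspaces has dimension one over $R\cap K=\CC(f)$. If $\chi w^{d/m}\in R$, then
its $m$-th power $\chi^m\phi$ lies in $\CC(f)$; hence $m\leq n$. On the other hand $u:=w^{d/n}/\psi$
satisfies $u^n=a$ and $\sigma^*u=\zeta_nu$. Therefore $1,u,\dots,u^{n-1}$ are linearly independent
elements of $R$, and they form a basis.
\end{proof}

\section{Reducible normal fake quadrics}\label{sec:surfaces}

\subsection{The surface and its two fibrations}\mbox{}

Let $G$ be a smooth connected projective curve with an automorphism $\eta$ of order $\kappa$ whose
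quotient map is $\tau:G\to\PP^1$. Let $\gamma_1,\dots,\gamma_r$ be the branch points of $\tau$, and
let $d_i$ be the order of the stabilizer of a point over~$\gamma_i$.

\begin{defi}[{\cite[Definition~2.3]{ACM}}]
The \emph{reducible normal fake quadric} $S$ is the quotient of $G\times\PP^1$ by the group
$\Gamma\cong\ZZ/\kappa$ generated by $(p,z)\mapsto(\eta(p),\zeta_\kappa^{-1}z)$.
\end{defi}

We keep the notation of~\eqref{eq:diagram} and put $K:=\CC(S)$. Only finitely many points have a
nontrivial stabilizer, so $\rho$ is unramified in codimension one. The fiber of $x$ over $\gamma_i$ is
$d_iA_i$, where $A_i$ is a rational curve with coordinate $z^{d_i}$. The other fibers of $x$ are
reduced and irreducible, and $F$ denotes one of them. The fibers of $t$ over $0$ and $\infty$ are
$\kappa C$ and $\kappa E$, where $C$ and $E$ are sections of~$x$. The other fibers of $t$ are copies
of~$G$.

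The fields $\CC(G)$ and $\CC(z)$ are algebraically closed in $\CC(G\times\PP^1)$. Taking invariants,
$\CC(x)$ and $\CC(t)$ are algebraically closed in~$K$. A function whose divisor is vertical
(resp.~horizontal) is constant on the general fibers of $x$ (resp.~$t$), so it lies in $\CC(x)$
(resp.~$\CC(t)$).

Choose $y\in\CC(G)^*$ with $\eta^*y=\zeta_\kappa y$. Then $v:=yz$ is invariant and $K=\CC(x)(v)$.
Hence the generic fiber of $x$ is a projective line over $\CC(x)$. Its closed points are the
non-vertical curves, and a divisor $\Delta$ has degree $\Delta\cdot F$ on it. Since divisors of degree
zero on a line are principal,
\begin{equation}\label{eq:degzero}
\Delta\cdot F=0\ \Longrightarrow\ \Delta\text{ is linearly equivalent to a vertical divisor.}
\end{equation}

\subsection{Vertical and horizontal divisors}\mbox{}

The two lemmas below serve only to identify the curves $B_x$ and~$B_t$.

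\begin{lemma}\label{lem:vertical}
A function $\phi\in K^*$ lies in $\CC(x)^*K^{*n}$ if and only if $n$ divides its order along every
non-vertical curve.
\end{lemma}

\begin{proof}
The condition is clearly necessary. If it holds, then $\dv\phi-n\Delta$ is vertical for some divisor
$\Delta$, and $\Delta\cdot F=0$. By~\eqref{eq:degzero}, $\Delta-\dv\psi$ is vertical for some
$\psi\in K^*$. Then $\phi/\psi^n$ has a vertical divisor, so it lies in~$\CC(x)$.
\end{proof}

\begin{lemma}\label{lem:torsion}
Let $T:=E-C$. Every horizontal divisor $\Delta$ with $\Delta\cdot F=0$ is linearly equivalent to a
multiple of~$T$. The torsion subgroup of $\cl(S)$ is $\ZZ T\oplus N$ for some subgroup~$N$.
\end{lemma}

\begin{proof}
All fibers of $t$ are linearly equivalent. So $\kappa T\sim0$, and a horizontal divisor $\Delta$ is
equivalent to some $iC+jT$, where $i=\Delta\cdot F$. If $jT$ is principal, it is the divisor of a
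function of $t$, and then $\kappa\mid j$. Thus $T$ has order~$\kappa$. A torsion class is vertical
by~\eqref{eq:degzero}. Since $d_i\mid\kappa$, its product by $\kappa$ is a multiple of $F$, which
vanishes because $F$ is not torsion. Finally, in an abelian group killed by $\kappa$, a cyclic
subgroup of order $\kappa$ is a direct summand.
\end{proof}

\section{Cohomology of Weil divisors}\label{sec:kunneth}

For a morphism $f:V\to W$ and a sheaf $\mathcal F$ on $V$, let
$\varepsilon_f:H^1(W,f_*\mathcal F)\to H^1(V,\mathcal F)$ be the edge map of the Leray spectral
sequence. It reads a \v Cech cocycle for an open cover $\{U_i\}$ of $W$ as a cocycle
for~$\{f^{-1}U_i\}$.

\begin{prop}\label{prop:kunneth}
For every Weil divisor $L$ on $S$, the map
\[
\varepsilon_x+\varepsilon_t:\ H^1(\PP^1,x_*\cO_S(L))\oplus H^1(\PP^1,t_*\cO_S(L))
\longrightarrow H^1(S,\cO_S(L))
\]
is an isomorphism.
\end{prop}

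\begin{proof}
The divisor $\rho^*L$ is invariant and $G\times\PP^1$ is smooth, so $\cL:=\cO(\rho^*L)$ is a line
bundle with an action of~$\Gamma$. For $\psi\in K^*$, the divisor $\dv\psi+L$ is effective on an open
set if and only if its pull-back is. Hence $(\rho_*\cL)^\Gamma=\cO_S(L)$.

Every line bundle on $G\times\PP^1$ has the form $p_1^*\cM\otimes p_2^*\cN$, with $\cM$ and $\cN$
line bundles on the factors \cite[Proposition~V.2.3]{Hartshorne}. Write $\cL$ in this way. Then
$p_{1*}\cL=\cM\otimes H^0(\cN)$ and $p_{2*}\cL=H^0(\cM)\otimes\cN$. So the K\"unneth formula
\cite[Proposition~9.2.4]{Kempf},
\[
\bigl(H^1(\cM)\otimes H^0(\cN)\bigr)\oplus\bigl(H^0(\cM)\otimes H^1(\cN)\bigr)
\xrightarrow{\ \sim\ }H^1(G\times\PP^1,\cL),
\]
says that
\[
\varepsilon_{p_1}+\varepsilon_{p_2}:\ H^1(G,p_{1*}\cL)\oplus H^1(\PP^1,p_{2*}\cL)
\longrightarrow H^1(G\times\PP^1,\cL)
\]
is an isomorphism. This map does not depend on the choice of $\cM$ and $\cN$, and it is
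$\Gamma$-equivariant.

Now take invariants. This operation is exact, and the vertical arrows of~\eqref{eq:diagram} are finite
quotient maps. So the target becomes $H^1(S,\cO_S(L))$. Since $\tau\circ p_1=x\circ\rho$, the first
summand becomes
\[
H^1\bigl(\PP^1,(\tau_*p_{1*}\cL)^\Gamma\bigr)=H^1(\PP^1,x_*\cO_S(L)),
\]
and the description by cocycles shows that $\varepsilon_{p_1}$ becomes~$\varepsilon_x$. The second
summand is treated in the same way.
\end{proof}

\section{\texorpdfstring{$H^1$}{H1}-eigenspace decomposition of a cyclic cover}\label{sec:main}

Let $\pi:S_d\to S$ be the cover $w^d=\phi$, where $\dv\phi=D-dH$. Nothing is assumed about the
singularities of~$D$. The multiplicities of $D$ and $\dv\phi$ agree modulo $d$, so $d^v$ and $d^h$ can
be read from either divisor. We first identify $B_x$ and $B_t$, and then prove the splitting.

\subsection{The vertical part}\mbox{}

Let $E_{d^v}$ be the restriction of $S_{d^v}$ to~$E$.

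\begin{prop}\label{prop:vertical}
The cyclic covers $B_x$ and $E_{d^v}$ of $\PP^1$ are isomorphic.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:vertical} and~\ref{lem:stein}, $\phi=a(x)\psi^{d^v}$ and $B_x$ is the cover
$u^{d^v}=a(x)$. Then $E_{d^v}$ is the cover $u^{d^v}=a(x)|_E$, and $x:E\to\PP^1$ is an isomorphism.
\end{proof}

\subsection{The horizontal part}\mbox{}

Put $m:=d^h$. The greatest common vertical cover of $S_m$ is defined in terms of the following data,
which are those of \cite[Reduction~4.4]{ACM}; the divisor called $D'$ there is $\dv b$.

\begin{lemma}\label{lem:primitive}
There are a function $b\in\CC(t)^*$ and a divisor $T'$ such that
\begin{equation}\label{eq:primitive}
\dv(\phi/b)=-mT'\qquad\text{and}\qquad\ZZ T'\cap\ZZ T=0\ \text{ in }\cl(S).
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $m$ we can write $\dv\phi=D_0-mH_0$ with $D_0$ horizontal. Put $i:=H_0\cdot F$.
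Then $m(H_0-iC)\sim D_0-miC$, which is torsion by Lemma~\ref{lem:torsion}. So $H_0=iC+jT+T'$ for some
integer $j$ and some divisor $T'$ whose class lies in~$N$. The divisor $\dv\phi+mT'$ is horizontal and
its class lies in $N$, so this class belongs to $\ZZ T\cap N=0$. A principal horizontal divisor is the
divisor of some $b\in\CC(t)^*$.
\end{proof}

Fix any pair $(b,T')$ satisfying~\eqref{eq:primitive}.

\begin{defi}[{\cite[Definitions~4.5 and~4.6]{ACM}}]\label{def:gcvc}
For $n\mid m$, let $X_n\to\PP^1$ be the cover $u^n=b(t)$; one calls $X_m$ the \emph{primitive vertical
cover}. Let $e_i$ be the largest divisor $n$ of $m$ such that the restriction of $S_n$ to $A_i$ is the
pull-back of $X_n$ by $t:A_i\to\PP^1$, and let $e^h:=\gcd(m,e_1,\dots,e_r)$. The \emph{greatest common
vertical cover} of $S_m$ is~$X_{e^h}$.
\end{defi}

Put $\theta:=\phi/b$. The condition imposed on $n$ at $A_i$ says that $\theta|_{A_i}$ is an $n$-th
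power. As $A_i$ is rational, this means that $n$ divides all the orders of $\theta|_{A_i}$. So the
condition holds exactly for the divisors of~$e_i$.

\begin{prop}\label{prop:horizontal}
For a divisor $n$ of $m$ the following are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item\label{a} $\phi\in\CC(t)^*K^{*n}$;
\item\label{b} $\frac mnT'\sim0$;
\item\label{c} $\theta\in K^{*n}$;
\item\label{d} $\theta|_{A_i}$ is an $n$-th power for every $i$, that is, $n\mid e^h$.
\end{enumerate}
Consequently the cyclic covers $B_t$ and $X_{e^h}$ of $\PP^1$ are isomorphic, and $m/e^h$ is the order
of $T'$ in~$\cl(S)$.
\end{prop}

\begin{proof}
Since $\dv\theta=-n\cdot\frac mnT'$, conditions \ref{b} and \ref{c} are equivalent. Clearly \ref{c}
implies \ref{a} and~\ref{d}.

Assume \ref{a}, and write $\theta=b_1(t)\psi^n$. Then $\frac mnT'+\dv\psi=-\frac1n\dv b_1$ is
horizontal. By Lemma~\ref{lem:torsion} the class of $\frac mnT'$ is a multiple of $T$, so it vanishes
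by~\eqref{eq:primitive}. This is~\ref{b}.

Assume \ref{d}. By Lemma~\ref{lem:vertical}, $\theta=a(x)\psi^n$, and the divisor of $a(x)$ on $S$ is
divisible by~$n$. To obtain \ref{c} it suffices to show that $n$ divides the order $k$ of $a$ at each
point of~$\PP^1$. This is clear where the fiber of $x$ is reduced, so consider the point~$\gamma_i$.
By \ref{d} there is $\chi\in K^*$ such that $a(x)/\chi^n$ restricts to the constant $1$ on~$A_i$. Take
$p\in G$ over $\gamma_i$ and a local coordinate $s$ at $p$, and expand along $\{p\}\times\PP^1$:
\[
a(x)=c\,s^{kd_i}+\cdots,\qquad\chi=\chi_0(z)\,s^j+\cdots,\qquad c\in\CC^*,\quad\chi_0\in\CC(z)^*.
\]
Then $nj=kd_i$ and $\chi_0^n=c$, so $\chi_0$ is constant. A generator of the stabilizer of $p$ fixes
$\chi$ and multiplies $s$, to first order, by a primitive $d_i$-th root of unity. Hence $d_i\mid j$,
and therefore $n\mid k$.

Finally, a divisor $n$ of $d$ with $\phi\in\CC(t)^*K^{*n}$ divides the order of $\phi$ along every
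non-horizontal curve, so it divides~$m$. The largest such $n$ is thus $e^h$, and
$\phi\in b\,K^{*e^h}$ by~\ref{c}. Lemma~\ref{lem:stein} gives $B_t\cong X_{e^h}$. The order of $T'$
follows from the equivalence of \ref{b} and~\ref{d}.
\end{proof}

In particular, $X_{e^h}$ does not depend on the choice of $(b,T')$.

\subsection{The splitting}\mbox{}

\begin{theorem}\label{thm:main}
The maps $q_x:S_d\to B_x\cong E_{d^v}$ and $q_t:S_d\to B_t\cong X_{e^h}$ induce isomorphisms
\begin{align*}
H^1(X_{e^h},\cO_{X_{e^h}})\oplus H^1(E_{d^v},\cO_{E_{d^v}})&\xrightarrow{\ \sim\ }H^1(S_d,\cO_{S_d}),\\
H^1(X_{e^h},\QQ)\oplus H^1(E_{d^v},\QQ)&\xrightarrow{\ \sim\ }H^1(S_d,\QQ).
\end{align*}
Both commute with the monodromy, and the second is an isomorphism of Hodge structures.
\end{theorem}

\begin{proof}
The curves were identified in Propositions~\ref{prop:vertical} and~\ref{prop:horizontal}, and $q_x$
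and $q_t$ are equivariant. Adding the isomorphisms of Proposition~\ref{prop:kunneth} for the divisors
$L^{(l)}$ of~\eqref{eq:eigen}, we find that
\[
\varepsilon_x+\varepsilon_t:\ H^1(\PP^1,x_*\pi_*\cO_{S_d})\oplus H^1(\PP^1,t_*\pi_*\cO_{S_d})
\longrightarrow H^1(S,\pi_*\cO_{S_d})=H^1(S_d,\cO_{S_d})
\]
is an isomorphism. The sheaf $x_*\pi_*\cO_{S_d}$ is the direct image of $\cO_{B_x}$ by the finite map
$B_x\to\PP^1$. So the first summand is $H^1(B_x,\cO_{B_x})$, and $\varepsilon_x$ is $q_x^*$. The same
holds for $t$, and the first isomorphism follows.

For the second one, we pass to the analytic topology by GAGA and consider the square
\[
\begin{tikzcd}
H^1(B_t,\RR)\oplus H^1(B_x,\RR)\ar[r]\ar[d]&H^1(S_d,\RR)\ar[d]\\
H^1(B_t,\cO_{B_t})\oplus H^1(B_x,\cO_{B_x})\ar[r,"\sim"]&H^1(S_d,\cO_{S_d}).
\end{tikzcd}
\]
The left arrow is bijective, by Hodge theory for curves. The right arrow is injective. Indeed, if a
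real cocycle is the coboundary of holomorphic functions $h_i$, then their imaginary parts glue on the
compact space~$S_d$. By the maximum principle the $h_i$ are locally constant, so the cocycle is the
coboundary of their real parts. It follows that all four arrows are bijective, and we get the
isomorphism over $\QQ$ as well. Pull-backs are morphisms of mixed Hodge structures, and a bijective
morphism of mixed Hodge structures is an isomorphism~\cite{Deligne}.
\end{proof}

This proves Theorem~\ref{thm:intro}. It also yields the eigenspaces explicitly.

\begin{cor}
The characteristic polynomial of the monodromy on $H^1(S_d,\CC)$ is the product of those of $E_{d^v}$
and~$X_{e^h}$. The multiplicity of an eigenvalue on $H^1(S_d,\cO_{S_d})$ is the sum of its
multiplicities for these two covers of $\PP^1$, which are given by~\eqref{eq:P1}.
\end{cor}

\section{An example}\label{sec:example}

We apply the theorem to the cover considered in \cite[\S5.2]{ACM}. Put $x_i:=x-\gamma_i$, and let $G$
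be the curve $y^{18}=x_1^{15}x_2^2x_3$. Then $(d_1,d_2,d_3)=(6,9,18)$, and $v=yz$ satisfies
$v^{18}=t\,x_1^{15}x_2^2x_3$. The divisor of $v$ gives $T\sim5A_1+A_2+A_3-F$. Let $G_1,G_2$ be the
fibers of $t$ over distinct points $t_1,t_2\in\CC^*$, and take $d=180$ and
\[
D=90(C+E)+15G_1+165G_2+18(2A_1+A_2+2A_3),\qquad H=E+G_2+2A_1-3A_2+A_3.
\]
Then $d^v=15$, $d^h=18$ and
\[
\phi=t^5g^{15}x_1^{-54}x_2^{62}x_3^{-8},\qquad\text{where }g:=\frac{t-t_1}{t-t_2}.
\]

Since $\phi=(v^6g)^{15}x_1^{-129}x_2^{52}x_3^{-13}$, the curve $B_x$ is $u^{15}=x_1^6x_2^7x_3^2$, of
genus~$6$.

For the horizontal part take $b:=t^7g^{15}$. Then $\phi/b=v^{-36}x_1^{-24}x_2^{66}x_3^{-6}$, whose
divisor is $-18T'$ with $T'\sim2A_1+3A_2+6A_3-F$. In a vertical class the coefficient of $A_i$ is well
defined modulo~$d_i$. So $T'$ has order $3$, and it is not a multiple of $T$, because its coefficients
at $A_2$ and $A_3$ differ modulo~$9$. Thus \eqref{eq:primitive} holds, $e^h=6$, and $B_t$ is
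$u^6=tg^3$, of genus~$3$.

Therefore $h^1(S_{180},\cO_{S_{180}})=9$. By~\eqref{eq:P1}, the characteristic polynomial of the
monodromy on $H^1(S_{180},\CC)$ is $\Phi_5\,\Phi_{15}\,\Phi_2^2\,\Phi_6^2$, where $\Phi_n$ is the
$n$-th cyclotomic polynomial.

\begin{remark}
The second condition in~\eqref{eq:primitive} matters here. In the arXiv version of~\cite{ACM} this
example is computed with the class $8A_3-4A_2$ in the role of~$T'$. Three times that class is
$6T\not\sim0$, so the condition fails. The elliptic curve obtained there is the quotient $u^2=tg$
of~$B_t$, and it misses the factor~$\Phi_6^2$.
\end{remark}

\end{document}
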